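\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\ld}{\backslash}

\begin{document}

\title{Osborn loops with trivial nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Osborn loop with trivial nucleus, finite or infinite, is a Moufang loop. This answers a question of M. K. Kinyon from 2005.
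\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a \emph{loop}, that is, a set with a multiplication and an identity element $1$ such that the translations
\[\begin{cases}
L_x: Q\longrightarrow Q;\hspace{1em} L_x(y) = xy,\\
R_x: Q\longrightarrow Q;\hspace{1em} R_x(y) = yx,
\end{cases}\]
are bijective for all $x\in Q$. Write $x\ld y = L_x^{-1}(y)$ and $y/x = R_x^{-1}(y)$, and define the one-sided inverses of $x$ by $x^\lambda x = 1 = xx^\rho$. The \emph{left}, \emph{middle}, and \emph{right nuclei} of $Q$ consist of the elements $n$ for which
\[ (ny)z = n(yz),\hspace{1em} (yn)z = y(nz),\hspace{1em} (yz)n = y(zn),\]
respectively, holds for all $y,z\in Q$. Each of them is a group, and their intersection $N(Q)$ is the \emph{nucleus} of $Q$. See \cite{Bruck} for the basic theory of loops.

\vspace{1.5mm}

Recall that $Q$ is a \emph{Moufang loop} if it satisfies the identity
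\begin{equation}\label{Moufang} (xy)(zx) = (x(yz))x,\end{equation}
and an \emph{Osborn loop} if it satisfies the weaker identity
\begin{equation}\label{Osborn} (x^\lambda\ld y)(zx) = x((yz)x).\end{equation}
The latter class goes back to J. M. Osborn \cite{Osborn} and was named by A. S. Basarab \cite{Basarab73}. It contains the Moufang loops, the conjugacy closed loops, and the loops all of whose isotopes have the weak inverse property. An Osborn loop is called \emph{proper} if it is neither Moufang nor conjugacy closed, and there are proper Osborn loops of order $16$. We refer to \cite{Kinyon,DK} for more background.

\vspace{1.5mm}

The nucleus of an Osborn loop is a normal subloop. For the two non-Moufang families just mentioned, the quotient by it is well understood:
\begin{itemize}
\item If every isotope of $Q$ has the weak inverse property, then $Q/N(Q)$ is Moufang, by \cite{Osborn}.
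\item If $Q$ is conjugacy closed, then $Q/N(Q)$ is an abelian group, by \cite{Basarab91}.
\end{itemize}
In his 2005 survey \cite{Kinyon}, M. K. Kinyon asked whether there exists a proper Osborn loop with trivial nucleus. As far as we know, the question has remained open, even for finite simple loops. The aim of this paper is to answer it in the negative, with no finiteness assumption and no hypothesis on isotopes.

\begin{thm}\label{thm1}
Let $Q$ be an Osborn loop with $N(Q)=1$. Then $Q$ is a Moufang loop.
\end{thm}

For an arbitrary Osborn loop $Q$, define normal subloops $N_j(Q)$ by
\[ N_0(Q) = 1\mbox{ and } N_{j+1}(Q)/N_j(Q) = N(Q/N_j(Q)).\]
By applying Theorem~\ref{thm1} to a quotient of a free loop, we shall obtain a structure theorem which is valid for the whole variety.

\begin{thm}\label{thm2}
There is an absolute constant $k$ such that $Q/N_k(Q)$ is a Moufang loop for every Osborn loop $Q$.
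\end{thm}

Theorem~\ref{thm1} also carries several of the main theorems on Moufang loops over to Osborn loops.

\begin{cor}\label{cor}
Let $Q$ be an Osborn loop.
\begin{enumerate}[(a)]
\item If $Q$ is simple, then it is Moufang. If $Q$ is finite and simple, then it is a simple group or a Paige loop.
\item If $Q$ is finite, then the order of every subloop of $Q$ divides $|Q|$.
\item If $Q$ is finite of odd order, then it is solvable.
\end{enumerate}
\end{cor}

\begin{remark}
Our argument does not give the least value of $k$ in Theorem~\ref{thm2}. In particular, we do not decide whether $Q/N(Q)$ is always Moufang.
\end{remark}

The method resembles part of C. Tsang's determination of the Hopf-Galois structures on a Galois $S_n$-extension \cite[Section 2.1]{Tsang}. There, a crossed homomorphism is written as the quotient of two homomorphisms, a device which goes back to \cite{CC}. Both homomorphisms are shown to be isomorphisms, so they differ by an automorphism. The crossed homomorphism dictates the fixed points of this automorphism, and the proof ends with a comparison of centralizers.

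\vspace{1.5mm}

Here, the crossed homomorphism is $g\mapsto L_{g(1)}$, defined on the group generated by the left translations. When $N(Q)=1$, it equals $h(g)f(g)^{-1}$ for two homomorphisms $f$ and $h$. Most of the work goes into extending $f$ and $h$ to automorphisms of the multiplication group. For a loop already known to be Moufang, these extensions are the triality automorphisms of G. Glauberman \cite{Glauberman}; see also \cite{Doro}. We then compute the action of $f^{-1}h$ on the maps $L_x^{-1}R_x$, and its fixed points force $L_x$ and $R_x$ to commute.

\section{Osborn loops whose nucleus is trivial}\label{sec2}

Throughout this section, let $Q$ be an Osborn loop. Maps are composed from right to left. We shall work with the following subgroups of the symmetric group $\Perm(Q)$:
\begin{align*}
\cL & = \mbox{the group generated by the $L_x$ for $x\in Q$},\\
\cR & = \mbox{the group generated by the $R_x$ for $x\in Q$},\\
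G & = \mbox{the group generated by $\cL$ and $\cR$},\\
K & = \cL\cap\cR.
\end{align*}
An \emph{autotopism} of $Q$ is a triple $(\alpha,\beta,\gamma)$ of permutations of $Q$ such that
\[ \alpha(y)\beta(z) = \gamma(yz)\mbox{ for all }y,z\in Q.\]
The autotopisms form a group under componentwise composition. Directly from the definition, each of them satisfies
\begin{equation}\label{atp}
\gamma = L_{\alpha(1)}\beta = R_{\beta(1)}\alpha\hspace{1em}\mbox{and}\hspace{1em}L_{\alpha(y)} = \gamma L_y\beta^{-1}\mbox{ for all }y\in Q.
\end{equation}

The identity (\ref{Osborn}) says that $(L_{x^\lambda}^{-1},R_x,L_xR_x)$ is an autotopism for all $x\in Q$. Replacing $x$ by $x^\rho$ and inverting, we get another autotopism, whose first two components are $L_x$ and $R_{x^\rho}^{-1}$. In both triples, the first two components send $1$ to $x$. It follows from (\ref{atp}) that
\begin{equation}\label{triples}
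(L_x,\,R_{x^\rho}^{-1},\,R_xL_x)\hspace{1em}\mbox{and}\hspace{1em}(L_{x^\lambda}^{-1},\,R_x,\,L_xR_x)
\end{equation}
are autotopisms, and that
\begin{equation}\label{inverses}
R_{x^\rho}^{-1} = L_x^{-1}R_xL_x\hspace{1em}\mbox{and}\hspace{1em}L_{x^\lambda}^{-1} = R_x^{-1}L_xR_x.
\end{equation}
The first triple in (\ref{triples}) expresses the mirror image of (\ref{Osborn}), so the opposite loop of $Q$ is again an Osborn loop. Every statement below therefore has a dual, with left and right interchanged.

\vspace{1.5mm}

The next lemma is known (see \cite{Kinyon,DK}), and we include its short proof.

\begin{lem}\label{lem known}
The following hold.
\begin{enumerate}[(a)]
\item The subgroups $\cL$ and $\cR$ are normal in $G$.
\item The stabilizers of $1$ in $\cL$ and in $\cR$ are the same group $I$.
\item Each of the three nuclei is the set of fixed points of $I$, and $N(Q)$ is a normal subloop.
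\end{enumerate}
\end{lem}
\begin{proof}
Applying (\ref{atp}) to the first triple in (\ref{triples}), we obtain
\begin{equation}\label{Lxy}
L_x^{-1}L_{xy} = R_{x^\rho}^{-1}L_yR_{x^\rho}\mbox{ for all }x,y\in Q.
\end{equation}
For fixed $x$, the elements on the left generate $\cL$, because $y=x^\rho$ gives $L_x^{-1}$. So $R_{x^\rho}$ normalizes $\cL$, and (a) follows by duality.

By Schreier's lemma, the stabilizer of $1$ in $\cL$ is generated by the elements $L_y^{-1}L_x^{-1}L_{xy}$. By (\ref{Lxy}), these are exactly the commutators $L_y^{-1}R_w^{-1}L_yR_w$ for $y,w\in Q$. Dually, the same commutators generate the stabilizer of $1$ in $\cR$. This proves (b).

We now have three generating sets of $I$, namely
\[ \{L_{xy}^{-1}L_xL_y\},\hspace{1em}\{L_y^{-1}R_w^{-1}L_yR_w\},\hspace{1em}\{R_{yx}^{-1}R_xR_y\}.\]
Their sets of common fixed points are the right, middle, and left nuclei, respectively. Finally, the stabilizer of $1$ in $G$ normalizes $I$ by (a), and so it preserves $N(Q)$. This means that the subloop $N(Q)$ is normal.
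\end{proof}

For the rest of this section, assume that $N(Q)=1$. Note that $K$ is a normal subgroup of $G$ containing $I$, and let $A$ denote the orbit of $1$ under $K$.

\begin{lem}\label{lem K}
The following hold.
\begin{enumerate}[(a)]
\item If $x$ and $y$ lie in the same $K$-orbit, then $L_y\in L_xK$ and $R_y\in R_xK$. In particular, we have $L_a,R_a\in K$ for all $a\in A$.
\item If $k_a\in K$ satisfies $k_a(1)=a$ for each $a\in A$, then $K$ is generated by $I$ and the elements $k_a$.
\item The centralizer $\Cent_G(K)$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
If $y=k(x)$ with $k\in K$, then $L_y^{-1}kL_x$ lies in $\cL$ and fixes $1$, so it lies in $I\subset K$. This and its dual give (a). Part (b) holds because $I$ is the stabilizer of $1$ in $K$. For (c), let $g\in\Cent_G(K)$. The point $g(1)$ is fixed by $I$, so $g(1)=1$ by Lemma~\ref{lem known} (c). Thus $\Cent_G(K)$ is a normal subgroup of the transitive group $G$ which fixes a point, and it must be trivial.
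\end{proof}

An autotopism with trivial first component has the form $(1,R_n,R_n)$ by (\ref{atp}), and then $n$ lies in the right nucleus. Hence, an autotopism of $Q$ is determined by its first component, and dually also by its second component. Let $\cA$ be the group of all first components of autotopisms. We obtain homomorphisms
\[ f,h:\cA\longrightarrow\Perm(Q),\mbox{ with $f$ injective},\]
by requiring that $(g,f(g),h(g))$ be an autotopism. In this notation, (\ref{atp}) reads
\begin{align}
\label{fh1} h(g) &= L_{g(1)}f(g) = R_{f(g)(1)}\,g,\\
\label{fh2} L_{g(y)} &= h(g)L_yf(g)^{-1},
\end{align}
for all $g\in\cA$ and $y\in Q$. By (\ref{triples}) and (\ref{inverses}), we have $\cL\subset\cA$, with
\begin{equation}\label{values}
\begin{aligned}
f(L_x) &= R_{x^\rho}^{-1} = L_x^{-1}R_xL_x, &\hspace{1em} h(L_x) &= R_xL_x,\\
f(L_{x^\lambda}^{-1}) &= R_x, & h(L_{x^\lambda}^{-1}) &= L_xR_x.
\end{aligned}
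\end{equation}
In particular, $f$ restricts to an isomorphism from $\cL$ onto $\cR$.

\vspace{1.5mm}

If $L_x$ commutes with $R_x$, then the first triple in (\ref{triples}) is $(L_x,R_x,R_xL_x)$, and this is the Moufang identity (\ref{Moufang}). Theorem~\ref{thm1} is thus reduced to the two propositions below.

\begin{prop}\label{prop1}
There are automorphisms $\tau$ and $\tau'$ of $G$ such that
\[\begin{cases}
\tau(L_x) = R_xL_x,\\ \tau(R_x) = R_x^{-1},
\end{cases}\hspace{1em}\mbox{and}\hspace{1em}\begin{cases}
\tau'(L_x) = L_x^{-1},\\ \tau'(R_x) = L_xR_x,
\end{cases}\]
for all $x\in Q$.
\end{prop}

\begin{prop}\label{prop2}
Suppose that such automorphisms $\tau$ and $\tau'$ exist. Then $L_x$ commutes with $R_x$ for all $x\in Q$.
\end{prop}

The first two subsections are devoted to Proposition~\ref{prop1}, and the third to Proposition~\ref{prop2}.

\subsection{Evaluating $h$ on the right translations which lie in $K$}

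We do not yet know that $R_x\in\cA$ for all $x$. For $a\in A$, however, we have $R_a\in K\subset\cL\subset\cA$, and we shall show that $h(R_a)=R_a^{-1}$. The idea is to apply $f$ to the relation (\ref{fh2}). Write $\rho$ for the permutation $x\mapsto x^\rho$ of $Q$.

\begin{lem}\label{lem braid}
Suppose that both $g$ and $f(g)$ lie in $\cA$. Then $h(g)\in\cA$, and
\[ \bigl(f(h(g)),\ \rho g\rho^{-1},\ f(f(g))\bigr)\]
is an autotopism. In particular, we have $f(h(g))\in\cA$ and
\[ h(f(h(g))) = f(f(g)).\]
\end{lem}
\begin{proof}
We have $h(g) = L_{g(1)}f(g)\in\cA$ by (\ref{fh1}). So all of the factors in (\ref{fh2}) lie in $\cA$. Applying $f$ to (\ref{fh2}), using (\ref{values}), and taking inverses, we get
\[ R_{g(y)^\rho} = f(f(g))\,R_{y^\rho}\,f(h(g))^{-1}\mbox{ for all }y\in Q.\]
Put $\beta=\rho g\rho^{-1}$ and $z=y^\rho$. The above then becomes
\[ R_{\beta(z)}\,f(h(g)) = f(f(g))\,R_z\mbox{ for all }z\in Q,\]
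which says precisely that the given triple is an autotopism.
\end{proof}

\begin{lem}\label{lem stab}
Suppose that both $g$ and $f(g)$ lie in $\cA$, and that $h(g)$ fixes $1$. Then $h(h(g))=g$.
\end{lem}
\begin{proof}
For all $y\in Q$, we have
\[ g(y)\cdot f(g)(y^\rho) = h(g)(yy^\rho) = h(g)(1) = 1,\]
and so $f(g)=\rho g\rho^{-1}$. The autotopism in Lemma~\ref{lem braid} therefore has the same second component as $(g,f(g),h(g))$. Hence, the two are equal, and $f(h(g))=g$. Since $h(g)$ fixes $1$, the first equality in (\ref{fh1}) gives $h(h(g)) = f(h(g))$.
\end{proof}

\begin{lem}\label{lem prime}
Let $s\in Q$ be such that $R_s\in\cA$. Then there exists $s'\in Q$ such that $R_{s'}\in\cA$ and
\[ h(R_s) = R_{s'},\hspace{1em}h(R_{s'}) = R_s.\]
\end{lem}
\begin{proof}
The element $u = R_sL_s = h(L_s)$ lies in $\cA$. By (\ref{fh1}), we have
\[ h(R_s) = h(u)h(L_s)^{-1} = h(u)u^{-1} = R_{s'},\mbox{ where }s'=f(u)(1),\]
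and consequently $f(R_s) = L_s^{-1}R_{s'}$. Now, consider
\[ g = L_{s^\lambda}^{-1} = R_s^{-1}L_sR_s.\]
By (\ref{values}), we have $f(g)=R_s$ and $h(g)=L_sR_s$. Computing $f(g)$ factor by factor instead, we find that
\begin{equation}\label{commute}
R_s = (R_{s'}^{-1}L_s)(L_s^{-1}R_sL_s)(L_s^{-1}R_{s'}) = R_{s'}^{-1}R_sR_{s'}.
\end{equation}
Also, we have
\[ f(h(g)) = f(L_s)f(R_s) = L_s^{-1}R_sR_{s'}\hspace{1em}\mbox{and}\hspace{1em}f(f(g)) = L_s^{-1}R_{s'}.\]
Since $g$ and $f(g)$ lie in $\cA$, Lemma~\ref{lem braid} applies. It shows that $L_s^{-1}R_sR_{s'}\in\cA$, whence $R_{s'}\in\cA$, and that
\[ (R_sL_s)^{-1}\,R_{s'}\,h(R_{s'}) = L_s^{-1}R_{s'}.\]
Thus $h(R_{s'}) = R_{s'}^{-1}R_sR_{s'}$, which equals $R_s$ by (\ref{commute}).
\end{proof}

\begin{lem}\label{lem invert}
For all $a\in A$, we have $h(R_a) = R_a^{-1}$ and $f(R_a) = L_a^{-1}R_a^{-1}$.
\end{lem}
\begin{proof}
Put $t = aa = R_aL_a(1)$, which lies in $A$ by Lemma~\ref{lem K} (a). Then $R_t\in\cA$, and we take $t'$ as in Lemma~\ref{lem prime}. Consider the element
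\[ g = R_{t'}^{-1}L_a\in\cA.\]
By (\ref{fh1}) and (\ref{values}), both
\[ f(R_{t'}) = L_{t'}^{-1}R_t\hspace{1em}\mbox{and}\hspace{1em}f(L_a) = L_a^{-1}R_aL_a\]
lie in $\cA$, and so does $f(g)$. Moreover, the map $h(g) = R_t^{-1}R_aL_a$ fixes $1$. We then deduce from Lemma~\ref{lem stab} that
\[ R_{t'}^{-1}L_a = h(R_t^{-1}R_aL_a) = R_{t'}^{-1}\,h(R_a)\,R_aL_a.\]
This gives $h(R_a)=R_a^{-1}$, and the formula for $f(R_a)$ follows from (\ref{fh1}).
\end{proof}

\subsection{Extending $h$ to an automorphism of $G$}

We shall find a normal subgroup of $G$ with trivial centralizer on which $h$ acts as an automorphism. Define
\[ H = \{g\in\cL : f(g)\in K\}.\]
Since $f$ maps $\cL$ isomorphically onto $\cR$, and $K$ is normal in $\cR$, the subgroup $H$ is normal in $\cL$ and $f(H)=K$.

\begin{lem}\label{lem H1}
We have $h(H)=H$, and $h(h(g))=g$ for all $g\in H$.
\end{lem}
\begin{proof}
For each $a\in A$, the element $f(L_a) = L_a^{-1}R_aL_a$ lies in $K$ and sends $1$ to $a$. By Lemma~\ref{lem K} (b), the group $H$ is therefore generated by $f^{-1}(I)$ and the $L_a$ for $a\in A$. We consider the two kinds of generators in turn.
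\begin{enumerate}[(1)]
\item If $f(g)\in I$, then $h(g) = R_{f(g)(1)}\,g = g$ by (\ref{fh1}).
\item If $a\in A$, then $R_a\in\cL$ and $f(R_a)\in K$ by Lemma~\ref{lem invert}, so $R_a\in H$. Hence, we have $h(L_a) = R_aL_a\in H$ and $h(h(L_a)) = R_a^{-1}R_aL_a = L_a$.
\end{enumerate}
It follows that $h$ maps $H$ into itself and that its square is the identity on $H$.
\end{proof}

\begin{lem}\label{lem H2}
The subgroup $H$ is normal in $G$, and $\Cent_G(H)$ is trivial.
\end{lem}
\begin{proof}
Since $\cL$ normalizes $H$, the group $h(\cL)$ normalizes $h(H)=H$. So $H$ is normalized by all of the $L_x$ and $R_xL_x$, and these generate $G$.

The centralizer $C=\Cent_G(H)$ is then also normal in $G$. If $g\in C\cap\cL$, then $f(g)$ centralizes $f(H)=K$, whence $g=1$ by Lemma~\ref{lem K} (c). Thus $C$ and $\cL$ are normal subgroups with trivial intersection, and they commute. In particular, $C$ centralizes $K$, and $C=1$ again by Lemma~\ref{lem K} (c).
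\end{proof}

We can now prove Proposition~\ref{prop1}. By Lemma~\ref{lem H2}, conjugation defines an embedding
\[ \conj: G\longrightarrow\Aut(H).\]
By Lemma~\ref{lem H1}, the restriction $\eta$ of $h$ to $H$ is an element of $\Aut(H)$ with $\eta^2=1$. Since $h$ is a homomorphism on $\cL$, we have
\[ \eta\,\conj(L_x)\,\eta^{-1} = \conj(h(L_x)) = \conj(R_xL_x)\mbox{ for all }x\in Q.\]
As $\eta^2=1$, conjugation by $\eta$ interchanges $\conj(L_x)$ and $\conj(R_xL_x)$. It therefore normalizes $\conj(G)$, and induces an automorphism $\tau$ of $G$ which interchanges $L_x$ and $R_xL_x$. Then
\[ \tau(R_x) = \tau(R_xL_x)\tau(L_x)^{-1} = L_x(R_xL_x)^{-1} = R_x^{-1},\]
as required. The opposite loop of $Q$ is an Osborn loop with trivial nucleus and with the same group $G$. Applying the above to it, we obtain $\tau'$.

\subsection{Showing that $L_x$ commutes with $R_x$}

Let $\tau$ and $\tau'$ be as in Proposition~\ref{prop1}. Checking on generators, we see that $\tau^2$ and $\tau'^2$ are the identity. By (\ref{values}), we have $h=\tau$ on $\cL$, and also $h=\tau'f$ on $\cL$ because the two sides agree on each $L_{x^\lambda}^{-1}$. Hence,
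\begin{equation}\label{extend} h = \tau\hspace{1em}\mbox{and}\hspace{1em}f=\tau'\tau\hspace{1em}\mbox{on }\cL.\end{equation}
The automorphism of $G$ by which these extensions of $f$ and $h$ differ is
\[ \theta = (\tau'\tau)^{-1}\tau = \tau\tau'\tau.\]
For each $x\in Q$, put
\[ T_x = L_x^{-1}R_x\hspace{1em}\mbox{and}\hspace{1em}E_x = R_xL_x^{-1}R_x^{-1}L_x.\]
Our goal is to show that $E_x=1$.

\begin{lem}\label{lem theta}
The automorphism $\theta$ fixes $I$ pointwise. For all $x\in Q$, we have
\[ E_x = \theta(T_x)T_x^{-1}\hspace{1em}\mbox{and}\hspace{1em}L_x^{-1}E_xL_x = E_x^{-1}.\]
\end{lem}
\begin{proof}
For $\varphi\in I$, we have $f(\varphi)=h(\varphi)$ by (\ref{fh1}), and so $\theta(\varphi)=\varphi$ by (\ref{extend}).

Next, abbreviate $L=L_x$ and $R=R_x$. By (\ref{values}) and (\ref{extend}), we have
\[ L^{-1}RL = f(L) = \tau'(RL) = LRL^{-1},\]
which means that $L^2$ commutes with $R$. We compute that
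\begin{align*}
\theta(L) &= \tau(LRL^{-1}) = RLR^{-1}L^{-1}R^{-1},\\
\theta(R) &= \tau(R^{-1}L^{-1}) = RL^{-1}R^{-1}.
\end{align*}
Using that $L^2$ commutes with $R$, we then obtain
\[ \theta(T_x) = (RLRL^{-1}R^{-1})(RL^{-1}R^{-1}) = RLRL^{-2}R^{-1} = RL^{-1} = E_xT_x,\]
as well as
\[ L^{-1}E_xL = L^{-1}RL^{-1}R^{-1}L^2 = L^{-1}RLR^{-1} = E_x^{-1}.\qedhere\]
\end{proof}

\begin{lem}\label{lem E}
For all $x\in Q$ and $a\in A$, the element $E_x$ centralizes $I$, and $E_{xa}=E_x$.
\end{lem}
\begin{proof}
The map $T_x$ fixes $1$ and normalizes $\cL$, so it normalizes $I$. Given $\varphi\in I$, write $\varphi = T_x\psi T_x^{-1}$ with $\psi\in I$. By Lemma~\ref{lem theta}, we have
\[ \varphi = \theta(\varphi) = \theta(T_x)\,\psi\,\theta(T_x)^{-1} = E_x\varphi E_x^{-1},\]
which proves the first claim.

Since $L_x$ normalizes $K$, it maps the $K$-orbit $A$ of $1$ onto the $K$-orbit of $x$. So $x$ and $xa$ lie in the same $K$-orbit, and Lemma~\ref{lem K} (a) implies that $T_x^{-1}T_{xa}\in K$. This element fixes $1$, so $T_{xa} = T_x\varphi$ for some $\varphi\in I$. Hence,
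\[ E_{xa} = \theta(T_x)\theta(\varphi)\varphi^{-1}T_x^{-1} = \theta(T_x)T_x^{-1} = E_x.\qedhere\]
\end{proof}

To finish the proof of Proposition~\ref{prop2}, fix $x\in Q$ and let $a\in A$. By Lemmas~\ref{lem theta} and~\ref{lem E}, conjugation by either of $L_x$ and $L_{xa}$ inverts $E_x$. Thus $E_x$ commutes with
\[ k_a = L_x^{-1}L_{xa}.\]
This element lies in $K$ by Lemma~\ref{lem K} (a), and $k_a(1)=a$. Since $E_x$ also centralizes $I$, it centralizes all of $K$ by Lemma~\ref{lem K} (b). We conclude from Lemma~\ref{lem K} (c) that $E_x=1$, that is, $L_x$ commutes with $R_x$. This completes the proof of Theorem~\ref{thm1}.

\section{Osborn loops whose nucleus is arbitrary}

Since $x^\lambda=1/x$, the identity (\ref{Osborn}) defines a variety of loops. So subloops and quotients of Osborn loops are Osborn loops, and free Osborn loops exist. Together with Lemma~\ref{lem known} (c), this shows that the subloops $N_j(Q)$ are well defined.

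\subsection{Bounding the number of nuclear steps}

We first prove Theorem~\ref{thm2}. Write
\[ [u,y,z] = (u(yz))\ld((uy)z)\]
for the associator, and define loop words $w_j$ recursively by $w_0(u)=u$ and
\[ w_{j+1}(u;y_1,z_1,\dots,y_{j+1},z_{j+1}) = w_j([u,y_1,z_1];y_2,z_2,\dots,y_{j+1},z_{j+1}).\]
Let $Q$ be an Osborn loop. The nucleus of $Q/N_j(Q)$ equals its left nucleus, so $u\in N_{j+1}(Q)$ if and only if $[u,y,z]\in N_j(Q)$ for all $y,z\in Q$. By induction, we obtain
\begin{equation}\label{words}
u\in N_j(Q)\iff w_j(u;y_1,z_1,\dots,y_j,z_j) = 1\mbox{ for all }y_i,z_i\in Q.
\end{equation}
Let $\Phi$ be the free Osborn loop on the generators $x_1,x_2,x_3,\dots$, and let $N_\infty$ be the union of the $N_j(\Phi)$. This is a normal subloop of $\Phi$, being the union of a chain of normal subloops.

\begin{lem}\label{lem free}
The loop $\Phi/N_\infty$ has trivial nucleus.
\end{lem}
\begin{proof}
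Suppose that the image of $u\in\Phi$ lies in the nucleus of $\Phi/N_\infty$, and choose $m$ such that $u$ is a word in $x_1,\dots,x_m$. Then $[u,x_{m+1},x_{m+2}]$ lies in $N_j(\Phi)$ for some $j$. By (\ref{words}), this implies that
\[ w_{j+1}(u;x_{m+1},x_{m+2},\dots,x_{m+2j+2}) = 1.\]
There are endomorphisms of $\Phi$ which fix $x_1,\dots,x_m$ and send the remaining generators to arbitrary elements. Applying them and using (\ref{words}) once more, we see that $u\in N_{j+1}(\Phi)\subset N_\infty$.
\end{proof}

By Lemma~\ref{lem free} and Theorem~\ref{thm1}, the loop $\Phi/N_\infty$ is Moufang. Hence, the element
\[ \mu(x_1,x_2,x_3) = \bigl((x_1x_2)(x_3x_1)\bigr)\ld\bigl((x_1(x_2x_3))x_1\bigr)\]
lies in $N_k(\Phi)$ for some $k$. The equation
\[ w_k(\mu(x_1,x_2,x_3);x_4,\dots,x_{2k+3}) = 1\]
then holds in $\Phi$, and so it is an identity of all Osborn loops. For any Osborn loop $Q$, we deduce from (\ref{words}) that every value of $\mu$ lies in $N_k(Q)$. In other words, the quotient $Q/N_k(Q)$ is Moufang, which proves Theorem~\ref{thm2}.

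\subsection{Transferring theorems from Moufang loops}

It remains to prove Corollary~\ref{cor}. Put $N=N(Q)$, which is both a group and a normal subloop of $Q$.

\vspace{1.5mm}

If $Q$ is simple, then either $N=Q$ and $Q$ is a group, or $N=1$ and $Q$ is Moufang by Theorem~\ref{thm1}. By M. W. Liebeck \cite{Liebeck}, every finite simple Moufang loop is a group or a Paige loop. This gives (a).

\vspace{1.5mm}

For (b) and (c), we use induction on $|Q|$. If $N=1$, then $Q$ is Moufang by Theorem~\ref{thm1}. The order of a subloop of a finite Moufang loop divides the order of the loop by \cite{GZ,GH}, and Moufang loops of odd order are solvable by \cite{Glauberman}. If $N\neq1$, then the induction hypothesis applies to $Q/N$. For any subloop $P$ of $Q$, with image $\overline{P}$ in $Q/N$, we then see that
\[ |P| = |P\cap N|\cdot|\overline{P}|\hspace{1em}\mbox{divides}\hspace{1em}|N|\cdot|Q/N| = |Q|.\]
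If $|Q|$ is odd, then $Q/N$ is solvable by induction, and the group $N$ is solvable by the Feit-Thompson theorem \cite{FT}. Hence, the loop $Q$ is solvable as well.

\end{document}
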